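\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}

\newcommand{\Ri}{\mathbb{R}}
\newcommand{\Zi}{\mathbb{Z}}
\newcommand{\Di}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\RRe}{\operatorname{Re}}
\newcommand{\IIm}{\operatorname{Im}}
\newcommand{\proof}{\noindent{\bf Proof.}\ }
\newcommand{\eop}{\hfill$\Box$\par\bigskip}

\begin{document}

{\bf \Large A Pick criterion for analytic subordination}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent {\bf Abstract.}
We determine the probabilities $F$ on the non-negative integers for which
$\sum_k F(k)T^k$ is a Ritt operator for every power-bounded $T$ on every Banach
space, and the Bernstein functions for which every subordinated semigroup is
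analytic. These problems are due to Dungey and to Carasso and Kato. In both cases
the answer is the positive definiteness of one explicit kernel of Pick type, whose
diagonal expresses the familiar sector condition. The same method characterizes
the convolution semigroups on a locally compact abelian group that are analytic
in $L^1$. We also show that the sector condition and a fractional moment give the
Ritt estimate up to a factor $(\log n)^{1/2}$, that this factor is sharp, and that
the asymptotics of the generating function do not determine the Ritt property.

\section{Introduction} \label{s1}

Let $(U_x)_{x\geq 0}$ be a bounded $C_0$ semigroup on a complex Banach space $X$,
and let $(\mu_t)_{t>0}$ be a convolution semigroup of sub-probability measures on
$\Ri^+=[0,\infty)$. The Laplace transform of $\mu_t$ is $e^{-t\psi(z)}$ for a
Bernstein function $\psi$, and the averages
\begin{equation} \label{esub}
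\int_{\Ri^+} U_x \, d\mu_t(x), \qquad t>0,
\end{equation}
form the {\it subordinated} semigroup. Yosida \cite{Yos} showed that for
$\psi(z)=z^{\alpha}$, $0<\alpha<1$, this semigroup is analytic for every choice of
$(U_x)$. Carasso and Kato \cite{CK} raised the problem of describing all $\psi$
with this property.

The discrete problem was introduced by Dungey \cite{Dun}. An operator $S$ is a
{\it Ritt} operator if it is power-bounded and $\sup_n n\|S^n-S^{n+1}\|<\infty$.
Let $\cA$ be the class of probabilities $F$ on $\Zi^+=\{0,1,2,\ldots\}$ such that
$\sum_k F(k)T^k$ is a Ritt operator for every power-bounded operator $T$ on every
Banach space. The role of the Bernstein function is now played by
\[
\psi_F(z):=1-\sum_{k\geq 0}F(k)z^k, \qquad z\in\Di:=\{|z|<1\}.
\]

The papers \cite{CK,Dun} reduce both problems to estimates in total variation.
Thus $F\in\cA$ if and only if the convolution powers $F^{(n)}$ satisfy
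\begin{equation} \label{eritt}
\sup_{n\geq 1}\, n\,\|F^{(n)}-F^{(n+1)}\|_{L^1(\Zi)}<\infty
\end{equation}
(\cite[Theorem 4.1]{Dun}). These norms can seldom be computed, and one wants a
criterion in terms of $\psi$ or $F$. The problem is put in this form by Gomilko
and Tomilov \cite[Section 1]{GT1}, and for probabilities on $\Zi$ it is Question 2
of Cuny \cite{Cun}. A necessary condition is the {\it sector condition}
\begin{equation} \label{esect}
|\IIm\psi|\leq K\RRe\psi \quad\mbox{for some } K<\infty .
\end{equation}
Sufficient conditions were found in \cite{CK,Fuj,Sad,Mir,Dun,Cun}. The closest
earlier results are those of Gomilko and Tomilov, who proved that (\ref{esect})
is sufficient for complete Bernstein functions \cite{GT1} and for completely
monotone sequences $(F(k))_{k\geq1}$ \cite{GT2}. Dungey expected that it is not
sufficient in general.

In this paper we solve the problem without any regularity hypothesis. Call a
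probability on $\Zi$ {\it aperiodic} if its support lies in no coset of a proper
subgroup. Every element of $\cA\setminus\{\delta_0\}$ is a dilation of an aperiodic
element of $\cA$ (\cite[Lemma 4.3]{Dun}), so it is enough to treat aperiodic $F$.
A kernel $k(z,w)$ is {\it positive definite} if all the finite matrices
$(k(z_j,z_l))_{j,l}$ are positive semidefinite.

\begin{thm} \label{tdisc}
Let $F$ be an aperiodic probability on $\Zi^+$, and write
$\psi_F(z)^{-2}=\sum_{n\geq0}v(n)z^n$. The following conditions are equivalent.

\noindent {\rm (I)}\ $F\in\cA$.

\noindent {\rm (II)}\ For some $\theta\in(0,\pi/2)$ the kernel
\begin{equation} \label{epick}
\frac{e^{i\theta}\psi_F(z)+e^{-i\theta}\overline{\psi_F(w)}}{\psi_F(z\bar w)^2},
\qquad z,w\in\Di,
\end{equation}
is positive definite.

\noindent {\rm (III)}\ For some $\theta\in(0,\pi/2)$, all finite sections of the
Hermitian matrix $(M_{mn})_{m,n\geq0}$ given by
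\[
M_{nn}=2(1-F(0))v(n)\cos\theta, \qquad M_{mn}=-e^{i\theta}F(m-n)v(n)\quad(m>n)
\]
are positive semidefinite.
\end{thm}

Positivity of (\ref{epick}) on the diagonal $z=w$ is exactly the sector condition.
By Pick's theorem, so is positive definiteness of the kernel with the same
numerator and the denominator $1-z\bar w$. The Ritt property thus asks for the same
inequality in a space of Bergman type attached to $F$. In particular, a question
about all Banach spaces is decided by the numerical range of one operator in a
Hilbert space, namely $\ell^2(\Zi^+)$ with the weight $v$.

The problem of Carasso and Kato has the same answer.

\begin{thm} \label{tbern}
Let $\psi\not\equiv0$ be a Bernstein function. The semigroup (\ref{esub}) is bounded
analytic for all $X$ and all bounded $C_0$ semigroups $(U_x)$ if and only if, for
some $\theta\in(0,\pi/2)$, the kernel
\[
\frac{e^{i\theta}\psi(z)+e^{-i\theta}\overline{\psi(w)}}{\psi(z+\bar w)^2},
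\qquad \RRe z>0,\ \RRe w>0,
\]
is positive definite. It is analytic for all $X$ and $(U_x)$ if and only if $1+\psi$
satisfies this condition.
\end{thm}

On a locally compact abelian group, the sector condition characterizes bounded
analyticity of a convolution semigroup in $L^2$ (compare Berg and Forst \cite{BF1}).
The next theorem is the corresponding statement for $L^1$. It covers all L\'evy
processes in $\Ri^d$, and its last assertion answers Cuny's question.

\begin{thm} \label{tgroup}
Let $(\mu_t)$ be a convolution semigroup on a locally compact abelian group $G$,
with $\widehat\mu_t=e^{-t\psi}$. It acts as a bounded analytic semigroup in $L^1(G)$
if and only if there is a $\theta\in(0,\pi/2)$ such that
\begin{equation} \label{epickg}
\frac{e^{i\theta}(\lambda+\psi(\xi))+e^{-i\theta}(\lambda+\overline{\psi(\eta)})}
{(\lambda+\psi(\xi-\eta))^2}, \qquad \xi,\eta\in\widehat G,
\end{equation}
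is positive definite for all $\lambda>0$. It is analytic in $L^1(G)$ if and only if
there is such a $\theta$ for the range $\lambda>1$. An aperiodic probability $F$ on
$\Zi$ satisfies (\ref{eritt}) if and only if $\psi=1-\widehat F$ satisfies the
condition for the range $\lambda>0$.
\end{thm}

These three theorems are proved together in Sections \ref{s3} and \ref{s4}. The
main step is to pass from an $L^1$ bound on $\partial_t\mu_t$ to an inequality
between quadratic forms. The proof is quantitative: the best value of $\cot\theta$
determines the analyticity constant up to a logarithmic factor. We do not claim
that it determines the angle of analyticity.

Sections \ref{s5} and \ref{s6} compare the criterion with its diagonal. We give two
situations in which the diagonal suffices, and we find the size of the gap when $F$
has a moment of some positive order.

\begin{thm} \label{tlog}
Let $F$ be an aperiodic probability on $\Zi$ such that $1-\widehat F$ satisfies
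(\ref{esect}) and $\sum_k|k|^{\alpha}F(k)<\infty$ for some $\alpha\in(0,1)$. Then
\[
\|F^{(n)}-F^{(n+1)}\|_{L^1(\Zi)}=O\big(n^{-1}(\log n)^{1/2}\big).
\]
For every $\alpha\in(0,1)$ there is such an $F$, supported in $\Zi^+$, for which $O$
cannot be replaced by $o$.
\end{thm}

One might hope for a simpler description of $\cA$, by estimates on the size and the
argument of $\psi_F$. Our last theorem rules this out.

\begin{thm} \label{tasym}
For each $\eta>0$ there are aperiodic probabilities $B\in\cA$ and $F\notin\cA$ on
$\Zi^+$ such that $|\psi_F/\psi_B-1|\leq\eta$ on $\Di$ and
$\psi_F(z)/\psi_B(z)\to1$ as $z\to1$ in $\Di$.
\end{thm}

\section{Preliminaries} \label{s2}

This section fixes the notation and records a standard test for analyticity.
Background on convolution semigroups and Bernstein functions can be found in
\cite{BF2,SSV}. The letters $c,C$ denote positive constants which may change from
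line to line.

For kernels on a set we write $k_1\preceq k_2$, or $k_2\succeq k_1$, if $k_2-k_1$ is
positive definite. Every kernel $g(z)\overline{g(w)}$ is positive definite. Sums,
integrals, pointwise limits and, by Schur's theorem, pointwise products of positive
definite kernels are positive definite. Hence an inequality $k_1\preceq k_2$ may be
multiplied by any positive definite kernel.

We treat two cases at once.

\noindent {\bf (a)} The underlying space is a locally compact abelian group $G$,
and $\cX$ is the set of its continuous characters.

\noindent {\bf (b)} The underlying space is $\Ri^+$, and $\cX$ consists of the
functions $e_z(x)=e^{-zx}$ with $\RRe z>0$.

In both cases $\cX$ is closed under products and complex conjugation. A
{\it convolution semigroup} is a family $(\mu_t)_{t>0}$ of sub-probability Radon
measures with $\mu_s*\mu_t=\mu_{s+t}$ and $\mu_t\to\delta_0$ vaguely as $t\to0$. Its
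{\it exponent} is the function $\psi$ on $\cX$ such that
$\int\chi\,d\mu_t=e^{-t\psi(\chi)}$. In case (b) we write $\psi(z)$ for $\psi(e_z)$.
Then
\begin{equation} \label{elk}
\psi(z)=\psi(0)+bz+\int_{(0,\infty)}(1-e^{-zy})\,d\nu(y)
\end{equation}
with $\psi(0),b\geq0$ and $\nu\geq0$. We exclude $\psi\equiv0$ in this case, so that
$\RRe\psi(z)\geq\psi(\RRe z)>0$.

Let $\mu_t'$ be the derivative of $t\mapsto\mu_t$ in the total variation norm, and put
\[
R(t):=\max\Big\{1,\ \sup_{0<s\leq t}s\|\mu_s'\|\Big\}, \qquad R:=\sup_{t>0}R(t).
\]
The value is $\infty$ if one of the derivatives fails to exist. The norm of
convolution by a measure in $L^1(G)$ or $L^1(\Ri)$ is its total variation, so $R<\infty$
means that $(\mu_t)$ is bounded analytic in that space. In case (b) it follows that
$R<\infty$ if and only if all the semigroups (\ref{esub}) are bounded analytic.
Analyticity corresponds in the same way to $R(1)<\infty$. Since $\|\mu_t'\|$ is
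non-increasing, $R(1)<\infty$ if and only if $(e^{-t}\mu_t)$, whose exponent is
$1+\psi$, is bounded analytic.

To a probability $F$ on $\Zi$ we attach the semigroup
$\mu_t=e^{-t}\sum_n t^nF^{(n)}/n!$. An operator $S$ is a Ritt operator if and only if
$\sigma(S)\subseteq\Di\cup\{1\}$ and $(e^{-t(I-S)})$ is bounded analytic (see
\cite[Theorem 1.5]{Dun}). For convolution by an aperiodic $F$ in $L^1(\Zi)$ the
spectral condition holds (\cite[Proposition 3.3]{Dun}). Therefore
\begin{equation} \label{eequiv}
\mbox{an aperiodic $F$ satisfies (\ref{eritt}) if and only if } R<\infty .
\end{equation}

Let $\cP$ be the linear span of $\cX$, with the supremum norm, and let $Y$ be its
completion. For a bounded measure $\rho$ set $L_\rho f(x)=\int f(x+y)\,d\rho(y)$. The
norm of $L_\rho$ in $Y$ equals $\|\rho\|$. In case (a) this is
\cite[Theorem 1.9.1]{Rud}, and in case (b) one has $Y=C_0(\Ri^+)$. The operators
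$P_t=L_{\mu_t}$ form a $C_0$ semigroup of contractions in $Y$. Its generator $-A$
satisfies $A\chi=\psi(\chi)\chi$, and the dense invariant subspace $\cP$ is a core.
Differentiation of $e^{i\omega t}P_tf$ gives
\begin{equation} \label{eorbit}
\|P_tf-e^{-i\omega t}f\|\leq t\,\|Af-i\omega f\|, \qquad f\in\cP,\ \omega\in\Ri .
\end{equation}

\begin{lemma} \label{lres}
Suppose that $M\geq2$ and that $|\omega|\,\|f\|\leq M\|Af-i\omega f\|$ for all
$f\in\cP$ and $\omega\in\Ri$. Then $R\leq CM\log M$, with an absolute constant $C$.
\end{lemma}
\proof
The hypothesis extends to the domain of $A$. For $\RRe\zeta>0$ we have
$(\RRe\zeta)\|f\|\leq\|(\zeta+A)f\|$, and hence
$|\IIm\zeta|\,\|f\|\leq2M\|(\zeta+A)f\|$. Thus $\|\zeta(\zeta+A)^{-1}\|\leq3M$ in the
right half-plane. A Neumann series extends this estimate, with the bound $CM$, to
$|\arg\zeta|\leq\pi/2+2\delta$, where $\delta=c/M$. The usual contour integral then
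gives an analytic extension of $(P_t)$ with $\|P_z\|\leq CM^2$ for $|\arg z|\leq\delta$.
Since $\|P_t\|\leq1$ for $t>0$, the three lines theorem gives $\|P_z\|\leq2$ for
$|\arg z|\leq c/(M\log M)$. By Cauchy's estimate,
$t\|\mu_t'\|=t\|AP_t\|\leq CM\log M$.
\eop

\section{A basic kernel estimate} \label{s3}

In this section we convert a bound on $\|\mu_t'\|$ into an inequality between kernels.
The first step improves it to a bound on the Fisher information of the family
$(\mu_t)$. The argument is the one behind Glaeser's inequality for non-negative
functions \cite{Gla}.

\begin{lemma} \label{lfisher}
If $R(t)<\infty$, then for every bounded Borel function $f$,
\[
\Big|\int f\,d\mu_t'\Big|^2\leq\Big(\frac{4eR(t)}{t}\Big)^2\int|f|^2\,d\mu_t .
\]
\end{lemma}
\proof
The map $s\mapsto\mu_s$ is smooth, and $\partial_s^n\mu_s$ is the $n$-th convolution
power of $\mu'_{s/n}$. Its norm is non-increasing in $s$, and for $s\leq t$ it is at most
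$(nR(t)/s)^n\leq n!\,(eR(t)/s)^n$. Put $h=t/(2eR(t))$, so that $h<t/5$. For
$|r|\leq1$ the Taylor series at $t$ converges to $\mu_{t+rh}$, since the remainder of
order $n$ has norm at most $(5/8)^n$. The positive measure
\[
\sigma:=\sum_{n\geq1}\frac{h^n}{n!}\,|\partial_t^n\mu_t|
\]
has mass at most $\sum_{n\geq1}2^{-n}=1$. We claim that
\[
\mu_t+rh\mu_t'+r^2\sigma\geq0 \qquad\mbox{for all } r\in\Ri .
\]
For $|r|\leq1$ the left side dominates $\mu_{t+rh}\geq0$. For $|r|>1$ one has
$r^2\sigma\geq|r|h|\mu_t'|$. This proves the claim.

Let $p_0,p_1,p_2$ be the densities of $\mu_t,h\mu_t',\sigma$ with respect to
$\mu_t+\sigma$. Using rational $r$ we see that $p_1^2\leq4p_0p_2$ almost everywhere.
The Cauchy--Schwarz inequality gives
$h^2|\int f\,d\mu_t'|^2\leq4\int|f|^2d\mu_t$, as required.
\eop

Define kernels on $\cX$ by
\begin{gather*}
D(\chi,\chi'):=\psi(\chi\overline{\chi'}), \qquad
\gamma(\chi,\chi'):=\psi(\chi)+\overline{\psi(\chi')}-D(\chi,\chi'),\\
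J(\chi,\chi'):=i\big(\psi(\chi)-\overline{\psi(\chi')}\big).
\end{gather*}
For a finite sum $f=\sum_jc_je^{t\psi(\chi_j)}\chi_j$ one has
\begin{gather*}
\int f\,d\mu_t=\sum_jc_j, \qquad \int f\,d\mu_t'=-\sum_jc_j\psi(\chi_j),\\
\int|f|^2d\mu_t=\sum_{j,l}c_j\overline{c_l}\,e^{t\gamma(\chi_j,\chi_l)} .
\end{gather*}
The Cauchy--Schwarz inequality therefore says that $1\preceq e^{t\gamma}$. Letting
$t\to0$ we recover the well-known fact that $\gamma\succeq0$. Lemma \ref{lfisher} gives
\begin{equation} \label{efisher}
\psi(\chi)\overline{\psi(\chi')}\ \preceq\
\Big(\frac{4eR(t)}{t}\Big)^2e^{t\gamma(\chi,\chi')} .
\end{equation}
If the $\mu_t$ are probabilities, then $\int d\mu_t'=0$ and we may apply the lemma to
$f-\int f\,d\mu_t$. In that case (\ref{efisher}) holds with $e^{t\gamma}-1$ in place of
$e^{t\gamma}$.

The main result of this section is obtained by expanding $e^{t\gamma}$ in powers of
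$\gamma$, which corresponds to the Wiener--It\^o chaos expansion, and using
(\ref{efisher}) at a different time for each power.

\begin{prop} \label{pkey}
If $R<\infty$, then for all $t>0$,
\begin{equation} \label{ekey}
\pm J\,e^{t\gamma}\ \preceq\ 32eR\,(t^{-1}+\gamma)\,e^{t\gamma}.
\end{equation}
\end{prop}
\proof
For $a>0$ the kernel
\[
(a\mp i\psi(\chi))\,\overline{(a\mp i\psi(\chi'))}
=a^2\mp aJ(\chi,\chi')+\psi(\chi)\overline{\psi(\chi')}
\]
is positive definite. Take $a=4eR/s$ and use (\ref{efisher}) at time $s$. This yields
\[
\pm J\ \preceq\ a\,(1+e^{s\gamma})\ \preceq\ \frac{8eR}{s}\,e^{s\gamma}
\qquad\mbox{for every } s>0 .
\]
Now choose $s=t/(2k+2)$, multiply by the positive definite kernel $(t\gamma)^k/k!$, and
sum over $k\geq0$. We obtain
\[
\pm J\,e^{t\gamma}\ \preceq\ \frac{16eR}{t}\,\Phi(t\gamma), \qquad
\Phi(x):=\sum_{k\geq0}(k+1)\frac{x^k}{k!}\,e^{x/(2k+2)} .
\]
Since $\binom{k+j}{j}\leq(k+1)^j$, the coefficient of $x^n/n!$ in $\Phi$ is
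\[
\sum_{k+j=n}(k+1)\binom{k+j}{j}(2k+2)^{-j}\leq(n+1)\sum_{j\geq0}2^{-j}=2(n+1).
\]
The number $2(n+1)$ is the coefficient of $x^n/n!$ in $2(1+x)e^x$. All powers of
$\gamma$ are positive definite, so $\Phi(t\gamma)\preceq2(1+t\gamma)e^{t\gamma}$, and
(\ref{ekey}) follows.
\eop

\section{The characterization} \label{s4}

In this section we prove Theorems \ref{tdisc}--\ref{tgroup}. It is useful to allow
other exponents than $2$. If $\RRe\psi>0$ on $\cX$, and $\beta>0$, set
\[
\Pi_{\theta,\beta}[\psi](\chi,\chi'):=
\frac{e^{i\theta}\psi(\chi)+e^{-i\theta}\overline{\psi(\chi')}}
{\psi(\chi\overline{\chi'})^{\beta}},
\]
with the principal branch of the power. We say that the
{\it $(\theta,\beta)$ condition} holds if, in case (a),
$\Pi_{\theta,\beta}[\lambda+\psi]\succeq0$ for all $\lambda>0$, and if, in case (b),
$\Pi_{\theta,\beta}[\psi]\succeq0$.

\begin{thm} \label{tmain}
Let $\theta\in(0,\pi/2)$ and $K=\cot\theta$.

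\noindent {\rm (I)}\ If $R<\infty$, $\beta>1$ and $K\geq32eR\max\{1,(\beta-1)^{-1}\}$,
then the $(\theta,\beta)$ condition holds.

\noindent {\rm (II)}\ If the $(\theta,\beta)$ condition holds for some $\beta>0$, then
\[
R\leq C_\beta(2+K)\log(2+K),
\]
where $C_\beta$ depends only on $\beta$.
\end{thm}
\proof
We begin with (I). In case (a), the semigroup $(e^{-\lambda t}\mu_t)$ has exponent
$\lambda+\psi$, and
$t\|(e^{-\lambda t}\mu_t)'\|\leq e^{-\lambda t}(\lambda t+R)\leq R$. So in both cases
it suffices to prove $\Pi_{\theta,\beta}[\psi]\succeq0$ when $\RRe\psi>0$ on $\cX$.

Multiplication by $e^{-t\psi(\chi)}\overline{e^{-t\psi(\chi')}}$ turns $e^{t\gamma}$ into
$e^{-tD}$. Hence $e^{-tD}\succeq0$, and
\[
D^{-s}=\Gamma(s)^{-1}\int_0^\infty t^{s-1}e^{-tD}\,dt\ \succeq\ 0
\qquad (s>0).
\]
Make the same multiplication in (\ref{ekey}) and integrate against
$\Gamma(\beta)^{-1}t^{\beta-1}dt$. Since $D^{1-\beta}\succeq0$ and
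$\gamma D^{-\beta}\succeq0$, we get
\[
\pm JD^{-\beta}\ \preceq\ 32eR\big((\beta-1)^{-1}D^{1-\beta}+\gamma D^{-\beta}\big)
\ \preceq\ K(D+\gamma)D^{-\beta}.
\]
But $\Pi_{\theta,\beta}[\psi]=(\sin\theta)\,(K(D+\gamma)+J)D^{-\beta}$. This proves (I).

For (II) we first interpret the kernel. Suppose that $\RRe\psi>0$ on $\cX$, and let
$V=\Gamma(\beta)^{-1}\int_0^\infty t^{\beta-1}\mu_t\,dt$. Then
$\int\chi\,dV=\psi(\chi)^{-\beta}$, and for $g=\sum_jc_j\chi_j\in\cP$,
\[
\sum_{j,l}c_j\overline{c_l}\,\Pi_{\theta,\beta}[\psi](\chi_j,\chi_l)
=2\RRe\Big(e^{i\theta}\int(Ag)\,\bar g\,dV\Big).
\]
The operator $A$ commutes with complex conjugation. Applying this identity to $g$ and
to $\bar g$, we find that $\Pi_{\theta,\beta}[\psi]\succeq0$ implies
\begin{equation} \label{eform}
\Big|\IIm\int(Ag)\,\bar g\,dV\Big|\leq K\RRe\int(Ag)\,\bar g\,dV, \qquad g\in\cP .
\end{equation}

Let $f\in\cP$ with $\|f\|=1$, let $\omega\in\Ri$, and let
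$\varepsilon>\|Af-i\omega f\|$. By Lemma \ref{lres} it is enough to show that
\begin{equation} \label{egoal}
|\omega|\leq C_\beta(1+K)\,\varepsilon .
\end{equation}
Translations preserve $\cP$, commute with $A$ and do not increase norms. So we may
assume that $|f(0)|^2\geq3/4$ in case (a), and that $|f(0)|=1$ in case (b). By
(\ref{eorbit}),
\begin{equation} \label{elarge}
\int|f|^2d\mu_t\geq|P_tf(0)|^2\geq|f(0)|^2-2\varepsilon t .
\end{equation}

{\it Case (a).} Put $\lambda=8\beta\varepsilon$ and
$\rho=\lambda^\beta\Gamma(\beta)^{-1}\int_0^\infty t^{\beta-1}e^{-\lambda t}\mu_t\,dt$.
This measure has mass at most $1$, and (\ref{elarge}) gives
$\int|f|^2d\rho\geq3/4-2\varepsilon\beta/\lambda=1/2$. Moreover
\[
\int(\lambda f+Af)\bar f\,d\rho=i\omega\int|f|^2d\rho+r, \qquad
|r|\leq\lambda+\varepsilon .
\]
Inequality (\ref{eform}) for the semigroup $(e^{-\lambda t}\mu_t)$ now yields
$|\omega|/2-|r|\leq K|r|$, which is (\ref{egoal}).

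{\it Case (b).} Here only one weight is available, and we localize by multiplying
$f$ by an exponential. By dominated convergence there is a $\Lambda>1$, depending only
on $\beta$, such that
\[
\Gamma(\beta)^{-1}\int_0^\infty s^{\beta-1}\min\{e^{-s},2s/\Lambda\}\,ds\leq\tfrac12 .
\]
Put $\lambda=\Lambda\varepsilon$. From
$1-\varepsilon t\leq|P_tf(0)|\leq e^{-t\psi(0)}$ we get $\psi(0)\leq\varepsilon<\lambda$.
If $\psi\leq\lambda$ on $(0,\infty)$, then (\ref{elk}) shows that $\|A\|\leq2\lambda$.
Then $|\omega|\leq2\lambda+\varepsilon$ and we are done. Otherwise there is an $a>0$ with
$\psi(2a)=\lambda$, and $\rho:=\lambda^\beta e_{2a}V$ is a probability measure. By
(\ref{elarge}),
\[
\int(1-|f|^2)\,e_{2a}\,d\mu_t\leq\min\{e^{-\lambda t},2\varepsilon t\},
\]
so the choice of $\Lambda$ ensures that $\int|f|^2d\rho\geq1/2$.

By (\ref{elk}), $\psi(z+a)-\psi(z)$ is the Laplace transform of the positive measure
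$\nu_a=ab\,\delta_0+(1-e_a)\nu$, whose mass is $\psi(a)-\psi(0)\leq\lambda$. Hence
$g:=e_af\in\cP$ satisfies $Ag=e_a(Af+L_{\nu_a}f)$, and
\[
\lambda^\beta\int(Ag)\,\bar g\,dV=i\omega\int|f|^2d\rho+r, \qquad
|r|\leq\lambda+\varepsilon .
\]
As before, (\ref{eform}) gives (\ref{egoal}).
\eop

\noindent {\bf Proof of Theorems \ref{tdisc}, \ref{tbern} and \ref{tgroup}.}
Take $\beta=2$ in Theorem \ref{tmain} and apply it to $(\mu_t)$ and to
$(e^{-t}\mu_t)$. In view of Section \ref{s2}, and in particular (\ref{eequiv}), this
gives Theorems \ref{tbern} and \ref{tgroup}.

If $F$ is an aperiodic probability on $\Zi^+$, regard its semigroup as one on $\Ri^+$.
The exponent is $\psi_F(e^{-z})$, and $e^{-z}$ ranges over $\Di\setminus\{0\}$. By
continuity, the $(\theta,2)$ condition says that (\ref{epick}) is positive definite on
$\Di$. With (\ref{eequiv}) this proves (I)$\Leftrightarrow$(II) in Theorem \ref{tdisc}.
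Finally, the kernel (\ref{epick}) equals $\sum_{m,n}M_{mn}z^m\bar w^n$. Such a power
series is positive definite exactly when the finite sections of its coefficient matrix
are positive semidefinite: one direction follows by summation and the other by Cauchy's
formula. Thus (II)$\Leftrightarrow$(III).
\eop

\noindent {\bf Remarks.}
Theorem \ref{tmain} also gives rates when $R=\infty$. The constant $R$ of the semigroup
$(e^{-\lambda t}\mu_t)$ is comparable to $R(1/\lambda)$, because $\|\mu_t'\|$ is
non-increasing. So if, in case (b), $K(t)$ denotes the infimum of the numbers
$\cot\theta$ with $\Pi_{\theta,2}[t^{-1}+\psi]\succeq0$, then
\[
cK(t)\leq R(t)\leq C(2+K(t))\log(2+K(t))
\]
with absolute constants.

The restriction $\beta>1$ in part (I) is sharp. Indeed, (\ref{epick}) is never positive
definite if the square is removed. To see this, let $z_1<\cdots<z_N$ approach $1$ very
rapidly. The entries of the resulting matrix above the diagonal are then as close to
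$e^{i\theta}$ as we wish, and those on the diagonal are at most $2$. On the vector
$(e^{-2\pi ij/N})_{j\leq N}$ the quadratic form is then at most
$2N-N\sin\theta\cot(\pi/N)+1$, which is negative for large $N$.

\section{Consequences of the sector condition} \label{s5}

In this section we give two situations in which the sector condition implies the Ritt
property, and then prove the upper bound in Theorem \ref{tlog}. For a probability $F$
on $\Zi$ we write $\psi(\xi)=\sum_kF(k)(1-e^{ik\xi})$, and we call $F$ {\it sectorial} if
this function satisfies (\ref{esect}). If $F$ is supported in $\Zi^+$, the maximum
principle shows that this is the same as (\ref{esect}) for $\psi_F$ on $\Di$.

\begin{cor} \label{cschur}
Let $F$ be an aperiodic sectorial probability on $\Zi^+$. If the Taylor coefficients of
$\psi_F^{-\beta}$ are non-decreasing for some $\beta>0$, then $F\in\cA$.
\end{cor}
\proof
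For small $\theta>0$ we have $\RRe(e^{i\theta}\psi_F)\geq0$ on $\Di$. Write the kernel of
the $(\theta,\beta)$ condition as
\[
\frac{e^{i\theta}\psi_F(z)+e^{-i\theta}\overline{\psi_F(w)}}{1-z\bar w}\cdot
\frac{1-z\bar w}{\psi_F(z\bar w)^\beta}.
\]
The first factor is positive definite by Pick's theorem. The second is a power series
in $z\bar w$ with non-negative coefficients. Apply Theorem \ref{tmain}(II).
\eop

For example, let $A_\alpha$ be the probability with $\psi_{A_\alpha}(z)=(1-z)^\alpha$,
$0<\alpha<1$. The choice $\beta=1/\alpha$ recovers Dungey's theorem that
$A_\alpha\in\cA$.

The second situation is that of a doubling return probability. The proof uses the
norm gap principle of Beurling \cite{Beu} and Kato \cite{Kat}; see \cite{BGT} for its
discrete theory.

\begin{prop} \label{pdoub}
Let $F$ be an aperiodic sectorial probability on $\Zi$, and set
$p(t)=(2\pi)^{-1}\int_{-\pi}^{\pi}e^{-t\RRe\psi(\xi)}d\xi$. If $p(2t)\geq\kappa p(t)$
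for some $\kappa>0$ and all $t>0$, then $F$ satisfies (\ref{eritt}).
\end{prop}
\proof
We have $\|\mu_t\|_2^2=p(2t)$. For $s\geq t$ we have $\|\mu_s\|_\infty\leq p(t)$ and,
by the sector condition, $\|\mu_s'\|_2^2\leq Ct^{-2}p(t)$. So there is a $\delta>0$ such
that $\|\mu_t-\mu_s\|_2\leq\frac12\|\mu_t\|_2$ whenever $s=(1+\delta)t$. Then
\[
\sum_k\min\{\mu_t(k),\mu_s(k)\}\geq\frac1{p(t)}\sum_k\mu_t(k)\mu_s(k)
\geq\frac{p(2t)}{2p(t)}\geq\frac\kappa2,
\]
so that $\|P_t-P_s\|\leq2-\kappa$. Given $\omega\neq0$, choose $t$ with
$\delta t|\omega|=\pi$. Then $e^{-i\omega s}=-e^{-i\omega t}$, and (\ref{eorbit}) gives
$\kappa\|f\|\leq(2+\delta)t\|Af-i\omega f\|$ for $f\in\cP$. Lemma \ref{lres} completes
the proof.
\eop

The proposition applies whenever $c|\xi|^\alpha\leq\RRe\psi(\xi)\leq|\psi(\xi)|\leq
C|\xi|^\alpha$ on $[-\pi,\pi]$. Thus the bound on $\psi'$ in \cite[Theorem 5.1]{Dun} can
be replaced by the corresponding bound on $\psi$.

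For Theorem \ref{tlog} we need the following lemma, which is proved in the Appendix.
For symmetric $F$ it follows from the theorem of Liskevich and Perelmuter \cite{LP}.

\begin{lemma} \label{llp}
Let $F$ be a sectorial probability on $\Zi$, and let
$Af(x)=\sum_kF(k)(f(x)-f(x+k))$. There is a $C$ such that the norm of $tAe^{-tA}$ in
$L^p(\Zi)$ is at most $Cp^{1/2}$ for all $t>0$ and $p\in[2,\infty)$.
\end{lemma}

\noindent {\bf Proof of the upper bound in Theorem \ref{tlog}.}
Since $\sum_k\mu_t'(k)f(k)=-(Ae^{-tA}f)(0)$, the lemma gives
$\|\mu_t'\|_{p'}\leq Cp^{1/2}/t$, where $p'$ is the conjugate exponent. The function
$|k|^\alpha$ is subadditive and $|\mu_t'|\leq\mu_t+F*\mu_t$, so
$\sum_k|k|^\alpha|\mu_t'(k)|\leq Ct$ for $t\geq1$. By H\"older's inequality,
\[
\|\mu_t'\|_1\leq C(2N+1)^{1/p}p^{1/2}t^{-1}+CtN^{-\alpha}.
\]
With $N=t^{2/\alpha}$ and $p=\log t$ we obtain $\|\mu_t'\|_1\leq Ct^{-1}(\log t)^{1/2}$
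for $t\geq e^2$.

It remains to pass to discrete time. By \cite[Proposition 3.3]{Dun}, an aperiodic $F$ can
be written as $F=bH+(1-b)\delta_0$, where $b\in(0,1)$ and $H$ is power-bounded in
$L^1(\Zi)$. Put $\delta=(1-b)/2$ and $h(z)=(1-b+bz)e^{\delta b(1-z)}$. Then
$F=h(H)*\mu_\delta$, and hence
\[
F^{(n+1)}-F^{(n)}=h^n(H)*\mu'_{\delta n}.
\]
So it suffices to show that the Taylor coefficients $c_{n,j}$ of $h^n$ satisfy
$\sup_n\sum_j|c_{n,j}|<\infty$. We argue as in \cite[Lemma 8.1]{Dun}. One has
$|h(e^{i\xi})|^2\leq e^{-b(1-b)(1-\cos\xi)}$. With $m=h'(1)\in\Ri$, the derivative of
$e^{-im\xi}h(e^{i\xi})$ is $O(|\xi|)$ on $[-\pi,\pi]$. Plancherel's formula therefore gives
\[
\sum_j\big(1+n^{-1}(j-mn)^2\big)|c_{n,j}|^2\leq Cn^{-1/2}.
\]
Since $\sum_j(1+n^{-1}(j-mn)^2)^{-1}\leq Cn^{1/2}$, the Cauchy--Schwarz inequality
finishes the proof.
\eop

\section{Examples} \label{s6}

We first use the off-diagonal entries of (\ref{efisher}) to obtain lower bounds for
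probabilities carried by the powers of $2$.

\begin{thm} \label{tdyad}
Let $F=\sum_{j\geq0}a_j\delta_{2^j}$ be a probability with $qa_j\leq a_{j+1}\leq a_j$ for
all $j$, where $q>1/2$. Then $F$ is aperiodic and sectorial, and
\begin{equation} \label{elower}
R(1/a_m)^2\geq c\,a_m^{-1}\sum_{k\geq m}a_k, \qquad m\geq0,
\end{equation}
where $c>0$ depends only on $q$.
\end{thm}
\proof
The support contains $1$ and $2$, so $F$ is aperiodic. With $Q=2q/(2q-1)$ we have
$\sum_{j\leq k}2^{j-k}a_j\leq Qa_k$. Put $s_j=|\sin2^j\xi|$ and $d_j=1-\cos2^j\xi$. The
identity $\sin x=\frac12\sin2x+(1-\cos x)\sin x$ gives $s_j\leq\frac12s_{j+1}+d_j$, and
so $s_j\leq\sum_{k\geq j}2^{j-k}d_k$. Therefore
\[
|\IIm\psi(\xi)|\leq\sum_ja_js_j\leq Q\sum_ka_kd_k=Q\RRe\psi(\xi).
\]

Next consider the characters $\chi_k(x)=\exp(i\pi2^{-k}x)$ of $\Zi$. They satisfy
$\chi_k(2^k)=-1$ and $\chi_k(2^j)=1$ for $j>k$. Hence $\RRe\psi(\chi_k)\geq2a_k$, and for
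$k\leq l$,
\[
|\gamma(\chi_k,\chi_l)|
=\Big|\sum_{j\leq k}a_j(1-\chi_k(2^j))(1-\overline{\chi_l(2^j)})\Big|
\leq2\pi Q\,2^{k-l}a_k .
\]
Let $t=1/a_m$. For $m\leq k\leq l$ we have $ta_k\leq1$, and so
$|e^{t\gamma(\chi_k,\chi_l)}-1|\leq Ct\,2^{k-l}a_k$. Apply (\ref{efisher}), in the form
with $e^{t\gamma}-1$, to $\chi_m,\ldots,\chi_N$ with all coefficients equal to $1$. We get
\[
\Big(\sum_{k=m}^Na_k\Big)^2\leq CR(t)^2\,t^{-1}\sum_{k=m}^Na_k .
\]
Let $N\to\infty$.
\eop

To interpret (\ref{elower}) in discrete time, note that
\[
t\|\mu_t'\|\leq\sum_{n\geq1}e^{-t}\frac{t^n}{n!}\;n\,\|F^{(n-1)}-F^{(n)}\|_{L^1(\Zi)} .
\]
Thus a bound $O(n^s)$ with $0\leq s\leq1$, or a bound $o((\log n)^{1/2})$, for
$n\|F^{(n)}-F^{(n+1)}\|_{L^1(\Zi)}$ implies the same bound for $R(t)$.

\bigskip

\noindent {\bf Proof of sharpness in Theorem \ref{tlog}.}
Choose $q\in(1/2,2^{-\alpha})$, and then $\delta\in(0,1/2)$ with
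$q^{1-2\delta}<2^{-\alpha}$. Put $a_{j+1}=a_j$ if $4^r\leq j<(1+\delta)4^r$ for some integer
$r\geq1$, and $a_{j+1}=qa_j$ otherwise. Normalize the sum to be $1$. At most $2\delta j+C$
indices below $j$ are of the first kind, so $cq^j\leq a_j\leq Cq^{(1-2\delta)j}$. Hence
$\sum_j2^{\alpha j}a_j<\infty$. For $m=4^r$ and $t=1/a_m$, inequality (\ref{elower}) gives
$R(t)^2\geq c\delta m\geq c'\log t$.
\eop

Without a moment condition the loss can be much larger. If $a_j$ is proportional to
$(j+10)^{-1}(\log(j+10))^{-2}$, then (\ref{elower}) gives $R(t)^2\geq ct/\log t$ along
$t=1/a_m$. So the sector condition alone does not improve the exponent in the bound
$\|F^{(n)}-F^{(n+1)}\|_{L^1(\Zi)}=O(n^{-1/2})$, which Dungey proved for all aperiodic $F$.

Our last example is obtained by replacing parts of a probability in $\cA$ by sparse random
samples. This hardly changes the generating function, but it allows the number of steps
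to be estimated from their sum.

\bigskip

\noindent {\bf Proof of Theorem \ref{tasym}.}
Let $B=\int_0^1A_\alpha\,d\alpha$, so that $\psi_B(z)=-z/\log(1-z)$. This probability was
introduced in \cite[Section 6]{Dun}, where it is observed to be sectorial. The sequence
$(B(k))_{k\geq1}$ is completely monotone, and $B\in\cA$ by \cite[Theorem 1.3]{GT2}. From
$A_\alpha(k)=(\alpha/k)\prod_{1\leq j<k}(1-\alpha/j)$ we get $0<B(k)\leq1/k$ for $k\geq1$.
Karamata's Tauberian theorem, applied to $\psi_B(z)/(1-z)$, gives
$B((x,\infty))\sim1/\log x$. Also
\begin{equation} \label{eblow}
|\psi_B(z)|\geq c/\log(e+|1-z|^{-1}), \qquad z\in\Di .
\end{equation}

Fix an integer $r\geq3$ and a number $\varepsilon_r>0$. For a large integer $a$ put
\[
b=a^{r^2}, \qquad I=(a,b], \qquad m=B(I), \qquad n=\lceil(\log b)^2\rceil .
\]
Then $m\sim(1-r^{-2})/\log a$ as $a\to\infty$. Let $B_I$ be $B$ conditioned on $I$. Take
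independent samples $y_1,\ldots,y_n$ from $B_I$, and set $H=n^{-1}\sum_j\delta_{y_j}$. We
claim that the following statements hold with probability tending to $1$ as $a\to\infty$.

\smallskip
\noindent (i)\ $|\psi_H(z)-\psi_{B_I}(z)|\leq\varepsilon_r\min\{1,b|1-z|\}$ on $\Di$.

\noindent (ii)\ At least $n/3$ of the $y_j$ exceed $a^2$.

\noindent (iii)\ If $c_j$ are integers with $\sum_j|c_j|\leq11r$, and $c_j\neq0$ for some $j$
with $y_j>a^2$, then $|\sum_jc_jy_j|>a^{3/2}$.
\smallskip

For (i), the difference is a polynomial of degree at most $b$ which vanishes at $1$. By
Bernstein's inequality it is enough to bound it by $\varepsilon_r/2$ at the roots of unity of
order $7b$. By Hoeffding's inequality this fails with probability at most
$28b\exp(-cn\varepsilon_r^2)$, which tends to $0$. Statement (ii) follows from Chebyshev's
inequality, since $B_I((a^2,b])\to(\frac12-r^{-2})/(1-r^{-2})\geq7/16$. For (iii), fix the
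coefficients and the index $j$, and condition on the other samples. At most $2a^{3/2}+1$
values of $y_j$ violate the inequality, and each value above $a^2$ has probability at most
$1/(ma^2)$. So (iii) fails with probability at most
$n(2n+1)^{11r}(2a^{3/2}+1)/(ma^2)$, which tends to $0$. This proves the claim.

For $r=3,4,\ldots$ in turn, choose $a=a_r\geq3$ and a sample satisfying (i)--(iii). Mark the
associated objects by the subscript $r$, and put $t_r=r/m_r$. We take $a_r$ so large that
$I_r$ lies to the right of the preceding intervals and
\begin{equation} \label{echoice}
m_r\log b_r\leq2r^2, \qquad t_rB((b_r,\infty))\leq2/r, \qquad t_r\leq a_r^{1/2}/r .
\end{equation}
Define $F=B+\sum_rm_r(H_r-B_{I_r})$. This is a probability which agrees with $B$ outside the
intervals $I_r$ and gives each $I_r$ the mass $m_r$. It is aperiodic since $F(1),F(2)>0$.

The function $s\log(e+s^{-1})$ is increasing, so
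$\min\{1,bs\}\log(e+s^{-1})\leq\log(e+b)$ for $s>0$. Hence (i), (\ref{eblow}) and
(\ref{echoice}) give
\[
m_r|\psi_{H_r}-\psi_{B_{I_r}}|/|\psi_B|\leq Cr^2\varepsilon_r \quad\mbox{on }\Di .
\]
For fixed $r$ the left side tends to $0$ as $z\to1$. Take $\varepsilon_r=\delta2^{-r}$ with
$\delta$ small. Summation and dominated convergence give the two assertions about
$\psi_F/\psi_B$.

It remains to show that $F\notin\cA$. The measure $\mu_t$ attached to $F$ is the law of the
sum of the points of a Poisson process with intensity $tF$. Fix $r$, and label each point in
$I_r$ by the index $j$ of the sample that it comes from. Let $\Omega_r$ be the set of integers
\[
x+y_{j_1}+\cdots+y_{j_l}, \qquad 0\leq x\leq a_r^{3/2},\quad 0\leq l\leq2r .
\]
The following events have probability tending to $1$ as $r\to\infty$. If $t\leq8t_r$, then by
(\ref{echoice}) there is no point above $b_r$, and the points in $[0,a_r]$ have sum at most
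$a_r^{3/2}$. If $t\leq t_r$, the number of points in $I_r$, which has mean at most $r$, is at
most $2r$. If $t=8t_r$, there are at most $9r$ points in $I_r$. Their labels are distinct,
because $n_r\geq r^4$, and by (ii) more than $2r$ of these points exceed $a_r^2$. In this last
situation the sum is not in $\Omega_r$. Indeed, any representation of it as an element of
$\Omega_r$ would omit the label of one of the points above $a_r^2$, and subtraction would
contradict (iii).

Thus the functions $g_r(s)=\mu_{st_r}(\Omega_r)$ satisfy $g_r(s)\to1$ for $0<s\leq1$, and
$g_r(8)\to0$. If $F$ were in $\cA$, they would extend to uniformly bounded analytic functions
in a sector around $(0,\infty)$. Vitali's theorem would then force $g_r(8)\to1$.
\eop

\section{Appendix} \label{sapp}

Here we prove Lemma \ref{llp}. For $f\in L^p(\Zi)$ let
$Z=\sum_x(Af)(x)\overline{f(x)}|f(x)|^{p-2}$. We shall show that
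\begin{equation} \label{enum}
|\IIm Z|\leq Cp^{1/2}\RRe Z .
\end{equation}
By the Lumer--Phillips theorem, $e^{-zA}$ is then a contraction in $L^p(\Zi)$ for
$|\arg z|\leq cp^{-1/2}$, and the lemma follows from Cauchy's estimate.

Write $f=|f|e^{i\varphi}$, and let $\sum'$ stand for $\sum_x\sum_kF(k)$. For a pair $(x,k)$ put
\[
u=|f(x)|^{p/2}, \quad v=|f(x+k)|^{p/2}, \quad w=(u^2)^{1-2/p}(uv)^{2/p}, \quad d=|u-v|,
\]
and let $\tau\in(-\pi,\pi]$ be congruent to $\varphi(x+k)-\varphi(x)$ modulo $2\pi$. Then
$Z=\sum'(u^2-we^{i\tau})$. Set $E_1=\sum'd^2$ and $E_2=\sum'w(1-\cos\tau)$. The weighted
arithmetic-geometric mean inequality gives
\[
w\leq(1-2/p)u^2+(2/p)uv=(1-1/p)u^2+v^2/p-d^2/p,
\]
which is the refinement of Young's inequality in \cite{KM}. Since $\sum'u^2=\sum'v^2$,
\begin{equation} \label{ere}
\RRe Z\geq E_1/p+E_2 .
\end{equation}

The number $w$ lies between $u^2$ and $uv$, so $|w-uv|\leq ud$. If $v\geq u/2$ then
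$u^2\leq2w$, and otherwise $u\leq2d$. Hence
\begin{equation} \label{ewuv}
|w-uv|\leq(2w)^{1/2}d+2d^2, \qquad uv\leq2w+3d^2 .
\end{equation}
Choose an integer $m\in[p^{1/2},2p^{1/2}]$ and put $g=|f|^{p/2}e^{im\varphi}\in L^2(\Zi)$. By
Plancherel's formula and the sector condition, the number
$\sum_x(Ag)(x)\overline{g(x)}=\sum'(u^2-uve^{im\tau})$ lies in the sector
$|\IIm\zeta|\leq K\RRe\zeta$. Using (\ref{ewuv}) and $1-\cos m\tau\leq m^2(1-\cos\tau)$, we find
\[
\Big|{\sum}'uv\sin m\tau\Big|\leq K\Big(\tfrac12E_1+{\sum}'uv(1-\cos m\tau)\Big)
\leq K(7E_1+2m^2E_2).
\]
Also, by (\ref{ewuv}),
\[
|w-uv|\,|\sin m\tau|\leq w\sin^2m\tau+3d^2\leq2m^2w(1-\cos\tau)+3d^2,
\]
and Taylor's formula gives
$|\sin m\tau-m\sin\tau|\leq m^2\tau^2\leq5m^2(1-\cos\tau)$. Together these estimates show that
\[
m|\IIm Z|=\Big|{\sum}'w\,m\sin\tau\Big|\leq7(1+K)(E_1+m^2E_2).
\]
By (\ref{ere}) the right side is at most $28(1+K)\,p\RRe Z$. This proves (\ref{enum}).
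\eop

\end{document}
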